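\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}\newcommand{\bP}{\mathbb P}\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}\newcommand{\bZ}{\mathbb Z}\newcommand{\bT}{\mathbb T}
\newcommand{\MHM}{{\rm MHM}}\newcommand{\MHS}{{\rm MHS}}

\begin{document}

\title{Local $h$-vectors as odd Betti numbers\\ of complete varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M25, 14C30, 52B20, 05E45}
\keywords{Toric morphisms, local $h$-polynomials, mixed Hodge modules, intersection cohomology, Lefschetz inequalities}

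\begin{abstract}
We realize the local $h$-vector of any rational subdivision of a simplex, up to a constant factor, as the sequence of odd intersection Betti numbers of a complete rational variety. The variety is smooth if the subdivision is unimodular. The same construction applies to the multiplicities in the decomposition theorem for a toric fibration over affine space. It follows that unimodality of local $h$-vectors of geometric triangulations, asked for by Athanasiadis, is equivalent to the Lefschetz inequalities $b_i\le b_{i+2}$ for a class of complete varieties, and even to these inequalities up to an additive constant. A second construction realizes the defect in the lower bound theorems for fans with a symmetry of prime order. We do not decide whether these inequalities hold.
\end{abstract}

\maketitle

\section{Introduction}

Maxim and Sch\"urmann \cite{MS} encode a mixed Hodge module on a toric variety by a weight function on the orbits. They show that reciprocity and purity in weighted Ehrhart theory come from duality for Hodge modules. Duality requires only completeness, and their signature formula also holds for complete toric varieties \cite{Ma}. Unimodality comes instead from the hard Lefschetz theorem, which requires an ample class. The natural remaining question is whether unimodality survives without one.

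We have not answered this question. We prove a more limited result: its local combinatorial form is equivalent to a statement about ordinary Betti numbers of certain complete varieties.

\subsection{Two unimodality problems}
For a complete complex variety $X$ of dimension $n$, put $Ib_i(X)=\dim IH^i(X;\bQ)$. This is the usual Betti number if $X$ is a rational homology manifold. We say that $X$ satisfies the \emph{Lefschetz inequalities} if
\begin{equation}\label{L}
Ib_i(X)\le Ib_{i+2}(X)\qquad\text{for all } i\le n-2.
\end{equation}
They hold for projective varieties. They also hold for complete simplicial toric varieties, by the $g$-theorem for spheres \cite{Adi,PP}. We know of neither a proof nor a counterexample for general smooth complete varieties.

Stanley \cite{St2} attached a symmetric \emph{local $h$-polynomial} $\ell_\Gamma(u)=\sum_j\ell_j(\Gamma)u^j$ to a subdivision $\Gamma$ of a simplex. He proved that it is unimodal for regular triangulations. Athanasiadis \cite[Question 3.5]{At} asked whether this holds for all geometric triangulations; see \cite{LS} for partial results.

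Local $h$-polynomials are multiplicities in the decomposition theorem \cite{St2,KS,CMM}. The Poincar\'e polynomial of a toric modification is therefore a sum of local contributions, and in that sum a failure of unimodality in one term may be hidden by the others. We arrange for exactly one term to lie in odd degrees.

\subsection{Realization of local contributions}
A \emph{fan of type $(d,e)$} is a rational fan $\Gamma$ in $\bR^d\times\bR^e$ with support $\bR_{\ge0}^d\times\bR^e$. It defines a proper toric morphism $Y_\Gamma\to\bC^d$, and for $e=0$ it is the cone over a rational subdivision of a simplex. We define $\ell_\Gamma$ for all $e$ in Section \ref{s2}. A projective manifold $Z$ with a simple normal crossing divisor $D_1+\dots+D_d$ then gives a complete variety $Z_\Gamma\to Z$, locally pulled back from $Y_\Gamma\to\bC^d$.

\begin{thm}\label{A}
Let $d\ge0$, and let $C$ be a smooth plane curve. There is a projective manifold $Z$ of dimension $d+1$, with a simple normal crossing divisor $D_1+\dots+D_d$, such that for every fan $\Gamma$ of type $(d,e)$ the variety $X=Z_\Gamma$ satisfies
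\begin{equation}\label{main}
IH^{2j+1}(X;\bQ)\simeq H^1(C;\bQ)(-j)^{\oplus \ell_j(\Gamma)}\qquad\text{for all }j.
\end{equation}
The variety $X$ is normal and complete of dimension $d+e+1$. It is rational if $d\ge1$, a rational homology manifold if $\Gamma$ is simplicial, and smooth if $\Gamma$ is unimodular.
\end{thm}

For $I\subseteq[d]=\{1,\dots,d\}$, let $\Gamma_I$ be the restriction of $\Gamma$ to $\bR_{\ge0}^I\times\bR^e$.

\begin{thm}\label{B}
Let $\mathcal C$ be a class of fans of types $(d,e)$ which is closed under $\Gamma\mapsto\Gamma_I$. Let $X$ range over all varieties $Z_\Gamma$ with $\Gamma\in\mathcal C$, and put $n=\dim X$. The following are equivalent.
\begin{enumerate}
\item[(a)] The polynomial $\ell_\Gamma$ is unimodal for every $\Gamma\in\mathcal C$.
\item[(b)] For every $X$ and $i\le n-2$, the Hodge structure $IH^i(X)(-1)$ embeds in $IH^{i+2}(X)$.
\item[(c)] Every $X$ satisfies \eqref{L}.
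\item[(d)] There are constants $c_n$ such that $Ib_i(X)\le Ib_{i+2}(X)+c_n$ for every $X$ and $i\le n-2$.
\end{enumerate}
\end{thm}

For simplicial fans with $e=0$, statement (a) is the question of Athanasiadis for geometric triangulations, and (c) concerns ordinary Betti numbers.

\subsection{Fans with a symmetry}
Let $\Sigma$ be a complete fan in $N_\bR\simeq\bR^n$, and put $h_\Sigma(u)=\sum_jIb_{2j}(X_\Sigma)u^j$. Suppose that $\Sigma$ is preserved by an automorphism $\gamma$ of $N$ of prime order $p$ which fixes no nonzero vector. Set
\[
\delta_\Sigma(u)=h_\Sigma(u)-(1+u+\dots+u^{p-1})^{n/(p-1)}.
\]
For projective $\Sigma$, the unimodality of $\delta_\Sigma$ is the lower bound theorem of Stanley \cite{St1}, Adin \cite{Ad} and A'Campo-Neuen \cite{AN}.

\begin{thm}\label{C}
For each integer $r>2$ divisible by $p$, there is a normal compact Moishezon space $X$ of dimension $n+1$ with
\[
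\sum_j Ib_{2j+1}(X)\,u^j=\frac{(r-2)(p-1)}{p}\,\delta_\Sigma(u).
\]
It is a manifold if $\Sigma$ is unimodular.
\end{thm}

Thus the Lefschetz inequalities for Moishezon manifolds would extend this lower bound theorem to all complete unimodular fans.

\subsection{Relation to earlier work}
The ingredients of the proofs are known. Proposition \ref{dec} is a form of the toric decomposition theorem \cite{St2,KS,CMM}, which we derive from the weight calculus of \cite{MS}. The manifold $Z$ in Theorem \ref{A} comes from the classical Cayley trick. Quotients of products with curves were used by Schreieder \cite{Sc} to prescribe Hodge numbers of projective manifolds. The new point is the use of these constructions to isolate a local, or a non-invariant, contribution in odd degrees.

\subsection{Structure of the paper}
Section \ref{s2} introduces the weight function of a toric fibration. In Section \ref{s3} we construct $Z_\Gamma$ and compute its intersection cohomology. Theorems \ref{A} and \ref{B} are proved in Section \ref{s4}, and Theorem \ref{C} in Section \ref{s5}.

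\section{Weight functions of toric fibrations}\label{s2}

Write $u=[\bQ(-1)]\in K_0(\MHS^p)$ and ${IC'}^H_X=IC^H_X[-\dim X]$. The class of a graded mixed Hodge structure is the alternating sum of the classes of its terms. We use three facts from Saito's theory \cite{Sa}:
\begin{enumerate}
\item classes in $K_0(\MHM(X))$ are additive over finite decompositions of $X$ into locally closed subvarieties;
\item ${IC'}^H$ commutes with smooth pullback;
\item for $X$ complete, $IH^i(X)$ is a polarizable pure Hodge structure of weight $i$.
\end{enumerate}
Polarizable pure Hodge structures form a semisimple category. So for $X$ complete, the class $[IH^\bullet(X)]$ determines each $IH^i(X)$ up to isomorphism.

For a toric variety $Y$ with fan $\Gamma$ and orbit inclusions $j_\tau:O_\tau\to Y$, one has
\begin{equation}\label{ic}
[{IC'}^H_Y]=\sum_{\tau\in\Gamma}g_\tau(u)\,[(j_\tau)_!\bQ^H_{O_\tau}]\in K_0(\MHM(Y));
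\end{equation}
see \cite[Sections 5 and 6]{MS}. Here $g_\tau$ is Stanley's $g$-polynomial of a cross-section of $\tau$.

Now let $\Gamma$ be of type $(d,e)$, with proper morphism $\varphi:Y=Y_\Gamma\to\bC^d$. The \emph{carrier} $I(\tau)$ of a cone $\tau$ is the set of $i\in[d]$ such that the $i$-th coordinate does not vanish identically on $\tau$. If $I=I(\tau)$, then $\varphi$ maps $O_\tau$ onto
\[
O_I=\{x\in\bC^d\mid x_i=0\iff i\in I\}.
\]
The induced map of cocharacter lattices is surjective, so it splits. Over $O_I$ we therefore have
\begin{equation}\label{orb}
O_\tau\simeq O_I\times(\bC^*)^{|I|+e-\dim\tau}.
\end{equation}

\begin{df}
The \emph{weight function} and the \emph{local $h$-polynomial} of $\Gamma$ are
\[
f_I(u)=\sum_{I(\tau)=I}g_\tau(u)\,(u-1)^{|I|+e-\dim\tau},
\qquad
\ell_\Gamma(u)=\sum_{I\subseteq[d]}(-1)^{d-|I|}f_I(u).
\]
\end{df}

By \eqref{ic} and \eqref{orb}, $f_I$ is the class of the stalk of $\varphi_*{IC'}^H_Y$ along $O_I$. It depends only on $\Gamma_I$, so M\"obius inversion gives
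\begin{equation}\label{mob}
f_I=\sum_{J\subseteq I}\ell_{\Gamma_J}.
\end{equation}

\begin{example}
If $d=0$, then $\Gamma$ is complete and $\ell_\Gamma=h_\Gamma$. If $e=0$ and $\Gamma$ is simplicial, then $f_I$ is the standard expression for the $h$-polynomial of the ball $\Gamma_I$ in terms of its interior faces. In this case $\ell_\Gamma$ is Stanley's local $h$-polynomial.\qed
\end{example}

\section{Modifications along a normal crossing divisor}\label{s3}

Let $Z$ be a connected projective manifold. Let $D_1,\dots,D_d$ be divisors such that each scheme-theoretic intersection $D_I=\bigcap_{i\in I}D_i$ is empty or smooth of codimension $|I|$. Put $D_\emptyset=Z$ and $D_I^\circ=D_I\setminus\bigcup_{i\notin I}D_i$.

The torus $\bT=(\bC^*)^d$ acts on $Y$ through the inclusion $\bZ^d\subseteq\bZ^d\times\bZ^e$, and $\varphi$ is $\bT$-equivariant. On a Zariski open set $U\subseteq Z$ where all $\mathcal O(D_i)$ are trivial, equations of the $D_i$ give a map $s_U:U\to\bC^d$. Two choices of equations differ by a morphism to $\bT$. These morphisms form a cocycle, so the schemes
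\[
X_U=U\times_{\bC^d}Y
\]
glue to a scheme $X=Z_\Gamma$, which is proper over $Z$. Let $q_U:X_U\to Y$ be the projection. The sets $q_U^{-1}(O_\tau)$ glue to locally closed subsets $X_\tau\subseteq X$.

\begin{lem}\label{loc}
The scheme $X$ is a normal complete variety of dimension $\dim Z+e$, birational to $Z\times\bP^e$. It is smooth if $Y$ is smooth, and a rational homology manifold if $Y$ is one. Moreover $q_U^*{IC'}^H_Y\simeq {IC'}^H_{X_U}$.
\end{lem}

\begin{proof}
The map $\bT\times U\to\bC^d$, $(t,z)\mapsto t\cdot s_U(z)$, is smooth. Indeed, at $z\in D_I^\circ$ the coordinates in $I$ have independent differentials along $U$, and the torus moves the other coordinates freely. Its base change along $\varphi$ is isomorphic to
\[
a:\bT\times X_U\longrightarrow Y,\qquad (t,x)\longmapsto t\cdot q_U(x),
\]
so $a$ is smooth. This gives normality, the dimension, and the assertions about singularities.

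A smooth map is open, so the stratum $X_0$ over the open orbit of $Y$ is dense in $X$. This stratum is $D_\emptyset^\circ\times(\bC^*)^e$. Hence $X$ is irreducible and birational to $Z\times\bP^e$.

Finally, $a^*{IC'}^H_Y$ and ${\rm pr}_2^*{IC'}^H_{X_U}$ are both isomorphic to ${IC'}^H_{\bT\times X_U}$. Restrict this isomorphism to $\{1\}\times X_U$.
\end{proof}

\begin{prop}\label{dec}
In $K_0(\MHS^p)$ one has
\begin{equation}\label{decf}
[IH^\bullet(Z_\Gamma)]=\sum_{I\subseteq[d]}\ell_{\Gamma_I}(u)\,[H^\bullet(D_I)].
\end{equation}
\end{prop}

\begin{proof}
Partition $Z$ into finitely many locally closed subvarieties $W$, each contained in some $D_I^\circ$ and in some $U$ as above. By Lemma \ref{loc}, over $W$ the class of ${IC'}^H_X$ is the pullback of \eqref{ic}. The part of $X_\tau$ over $W$ is empty unless $I(\tau)=I$. In that case it is $W\times(\bC^*)^{|I|+e-\dim\tau}$, by \eqref{orb}.

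Since $[H_c^\bullet(\bC^*)]=u-1$, the part of $X$ over $W$ contributes $f_I(u)[H_c^\bullet(W)]$. Adding the contributions gives
\[
[IH^\bullet(X)]=\sum_If_I(u)\,[H_c^\bullet(D_I^\circ)].
\]
Now substitute \eqref{mob}, and use $D_J=\bigsqcup_{I\supseteq J}D_I^\circ$.
\end{proof}

\section{Isolating the deepest stratum}\label{s4}

In view of \eqref{decf}, we need a divisor for which only the deepest intersection has odd cohomology.

Let $C=\{F_0=0\}\subset\bP^2$ be smooth of degree $m$. Choose general forms $F_1,\dots,F_d$ of degree $m$. By Bertini's theorem, the curves $\{F_i=0\}$ are smooth, any two meet transversally, and no three meet. Define
\[
Z=\Big\{(y,z)\in\bP^d\times\bP^2\ \Big|\ \sum_{i=0}^dy_iF_i(z)=0\Big\},
\qquad D_i=Z\cap\{y_i=0\}\quad(1\le i\le d).
\]

\begin{lem}\label{pair}
Each $D_I$ is smooth and connected of dimension $d+1-|I|$, and $D_{[d]}\simeq C$. For $I\ne[d]$, the variety $D_I$ is rational and has no odd cohomology.
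\end{lem}

\begin{proof}
Put $S=\{0,\dots,d\}\setminus I$. Then $D_I$ is the hypersurface $\sum_{i\in S}y_iF_i(z)=0$ in $\bP^{|S|-1}\times\bP^2$. At a singular point we would have $F_i(z)=0$ for all $i\in S$, and $\sum_{i\in S}y_i\,dF_i(z)=0$. The choice of the $F_i$ excludes this.

Consider the projection to $\bP^2$. If $|S|=1$, it identifies $D_I$ with $C$. If $|S|=2$, it is the blow-up of $m^2$ points. If $|S|\ge3$, the forms $F_i$ with $i\in S$ have no common zero, so $D_I$ is the projectivization of a vector bundle on $\bP^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take the pair of Lemma \ref{pair}. The geometric assertions follow from Lemmas \ref{loc} and \ref{pair}. In \eqref{decf}, the terms with $I\ne[d]$ have only even weights. The remaining term is
\[
\ell_\Gamma(u)\,\big(1-[H^1(C)]+u\big).
\]
Taking the part of weight $2j+1$, and using purity, we get
\[
[IH^{2j+1}(X)]=\ell_j(\Gamma)\,[H^1(C)(-j)].
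\]
Applied to a curve of positive genus, this shows that $\ell_j(\Gamma)\ge0$. Semisimplicity then gives \eqref{main}.
\end{proof}

\begin{rem}\label{sym}
Poincar\'e duality on $X$ gives $\ell_j(\Gamma)=\ell_{d+e-j}(\Gamma)$. So the known nonnegativity and symmetry of local $h$-vectors are both visible on $X$.
\end{rem}

\begin{example}
Let $d\ge2$ and $e=0$, and let $\Gamma$ be the star subdivision at $(1,\dots,1)$. Then $X$ is the blow-up of $Z$ along $C$, and $\ell_\Gamma=u+\dots+u^{d-1}$. Here \eqref{main} is the usual blow-up formula.\qed
\end{example}

\begin{proof}[Proof of Theorem \ref{B}]
Assume (a), and let $X=Z_\Gamma$. By Remark \ref{sym}, each $\ell_{\Gamma_I}$ is a sum of polynomials $u^a+u^{a+1}+\dots+u^{a+k}$ with $a,k\ge0$ and $2a+k=|I|+e$. By \eqref{decf} and purity, $IH^\bullet(X)$ is a direct sum of graded Hodge structures
\[
H^{\bullet-2a}(D_I\times\bP^k)(-a).
\]
If $D_I$ is nonempty, then $D_I\times\bP^k$ is smooth and projective of pure dimension $n-2a$. By hard Lefschetz, an ample class embeds its $H^{i-2a}(-1)$ into its $H^{i-2a+2}$ for $i\le n-2$. This proves (b).

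The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are clear.

Assume (d). Let $\Gamma\in\mathcal C$ be of type $(d,e)$, and let $j+1\le(d+e)/2$. Apply Theorem \ref{A} to a curve of degree $m$. Then $n=d+e+1$ and $2j+1\le n-2$. Since $b_1(C)=(m-1)(m-2)$, we obtain
\[
(m-1)(m-2)\big(\ell_j(\Gamma)-\ell_{j+1}(\Gamma)\big)\le c_{d+e+1}.
\]
The right side does not depend on $m$, so $\ell_j(\Gamma)\le\ell_{j+1}(\Gamma)$. Together with symmetry, this gives (a).
\end{proof}

\begin{cor}
If all smooth complete rational varieties satisfy \eqref{L}, then the local $h$-vector of every unimodular subdivision of an orthant is unimodal. If \eqref{L} holds for all complete rational varieties which are rational homology manifolds, then the local $h$-vector of every geometric triangulation of a simplex is unimodal.
\end{cor}

\begin{proof}
Apply Theorem \ref{A} with $e=0$ and $C$ a cubic. For the second assertion, first move each vertex slightly, within its carrier face, to a rational point. This preserves the triangulation and its carriers, and hence its local $h$-vector.
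\end{proof}

\section{Isolating the non-invariant part}\label{s5}

The next construction does not use a torus action.

\begin{prop}\label{quot}
Let $F$ be a normal complete variety of dimension $n\ge1$ with no odd intersection cohomology. Let $G=\bZ/p$, with $p$ prime, act on $F$ with finitely many fixed points, all smooth. For each $r>2$ divisible by $p$, there is a normal compact Moishezon space $X$ of dimension $n+1$ with
\[
Ib_{2j+1}(X)=(r-2)\big(\dim IH^{2j}(F)-\dim IH^{2j}(F)^G\big).
\]
It is smooth if $F$ is smooth.
\end{prop}

\begin{proof}
Let $C$ be the smooth complete curve $w^p=\prod_{i=1}^r(x-a_i)$, with distinct $a_i$. The group $G$ acts on $C$ with $r$ fixed points and quotient $\bP^1$. So $H^1(C)^G=0$, and $b_1(C)=(p-1)(r-2)$ by the Hurwitz formula. The nontrivial characters of $G$ are Galois conjugate, so each occurs $r-2$ times in $H^1(C;\bC)$.

Put $X'=(F\times C)/G$, a normal compact Moishezon space. Intersection cohomology of a finite quotient is the invariant part. By the K\"unneth formula,
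\[
IH^{2j+1}(X')=\big(IH^{2j}(F)\otimes H^1(C)\big)^G,
\]
which has the required dimension.

The action on $F\times C$ is free outside finitely many smooth points. Their images in $X'$ are isolated cyclic quotient singularities. Let $X\to X'$ be given by a projective toric resolution at each of them. Then $X$ is Moishezon, and it is smooth if $F$ is.

The links of these singularities are rational homology spheres of dimension $2n+1$. The exceptional fibers $E_x$ have no odd cohomology, by \cite[Theorem 4.1]{CMM}. The Mayer--Vietoris sequence therefore gives
\[
IH^i(X)\simeq IH^i(X')\oplus\bigoplus_xH^i(E_x)\qquad(0<i\le 2n).
\]
Hence $X$ and $X'$ have the same odd intersection Betti numbers. In degree $2n+1$ this follows from degree $1$ by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $F=X_\Sigma$, which has no odd intersection cohomology by \eqref{ic} and purity. No nonzero cone is preserved by $\gamma$, since the sum of its primitive ray generators would be a nonzero fixed vector. So $G=\langle\gamma\rangle$ permutes the boundary orbits freely. Its fixed points lie in the open torus $\bT_N$, and they are finite in number because $\det(1-\gamma)\ne0$. Thus Proposition \ref{quot} applies.

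It remains to compute the invariants. Filter $F$ by the dimension of the orbits, and take the alternating trace of $\gamma$ on each weight-graded piece of compactly supported cohomology with coefficients in ${IC'}^H_F$. Freely permuted orbits contribute zero. The group $H_c^{n+j}(\bT_N)\simeq\bigwedge^{n-j}N_\bQ$ has weight $2j$. By purity,
\[
\sum_j{\rm tr}\big(\gamma\mid IH^{2j}(F)\big)\,u^j=\det(u-\gamma\mid N_\bQ)=(1+u+\dots+u^{p-1})^{n/(p-1)}.
\]
This is the trace formula underlying the projective case \cite{St1,Ad,AN}. It holds for every nontrivial element of $G$. Averaging over $G$ gives
\[
\sum_j\big(\dim IH^{2j}(F)-\dim IH^{2j}(F)^G\big)u^j=\frac{p-1}{p}\,\delta_\Sigma(u).\qedhere
\]
\end{proof}

\begin{rem}
Since $F$ need not be projective, the quotient $X'$ need not be a scheme. This is why Theorem \ref{C} is stated for Moishezon spaces, while Theorem \ref{A} produces varieties. In both constructions the dimension is independent of the curve. A single failure of unimodality for $\ell_\Gamma$ or $\delta_\Sigma$ would therefore make $Ib_i-Ib_{i+2}$ unbounded above in one fixed dimension, for some $i$ in the range of \eqref{L}.
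\end{rem}

\end{document}
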